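\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Cot}{Cot}

\begin{document}

\title{Cotype and abscissas of Dirichlet series\\ in Fr\'echet and (DF)-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest gap between the abscissas of absolute and of weak absolute convergence of Dirichlet series in $X$ is shown to be $1-1/\Cot(X)$ whenever $X$ is a non-nuclear Fr\'echet space or a non-nuclear sequentially complete (DF)-space. This extends a theorem of Bonet for Banach spaces, and it rests on a version of the Maurey--Pisier theorem for chains of seminorms. The width of Bohr's strip, which equals the gap in every infinite dimensional Banach space, behaves differently: it is $1$ in a Fr\'echet Schwartz space of cotype $2$. All the pairs of values that the two quantities take on Fr\'echet spaces are determined.
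\end{abstract}

\section{Introduction and preliminaries}

Bohr asked how wide a strip can be on which a Dirichlet series converges uniformly without converging absolutely. Bohnenblust and Hille \cite{BH} showed that the answer is $1/2$. For coefficients in a Banach space $X$, Defant, Garc\'{\i}a, Maestre and P\'erez-Garc\'{\i}a \cite{DGMP} proved that the maximal width $T(X)$ is $1-1/\Cot(X)$, where $\Cot(X)$ is the optimal cotype of $X$. Bonet \cite{Bonet} passed to locally convex spaces and introduced the gap $G_a(X)$ between absolute and weak absolute convergence. He proved that $G_a(X)=1-1/\Cot(X)$ for infinite dimensional Banach spaces \cite[Theorems 3.6 and 3.8]{Bonet}, and that a Fr\'echet space has gap $0$ if it is nuclear and at least $1/2$ otherwise \cite[Theorem 3.10]{Bonet}. Defant, P\'erez and Sevilla-Peris \cite{DPS} found the Banach space formula independently and showed that the gap is attained. Versions of Bohr's problem for Hardy spaces and for general frequencies, again with Banach coefficients, appear in \cite{CDS} and \cite{CDMS}. To our knowledge, $G_a(X)$ had been computed for non-nuclear, non-normable spaces only in examples; see \cite[Example 3.11]{Bonet}.

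Our main result, Theorem \ref{main}, computes $G_a(X)$ for every sequentially complete space with property (B) of Pietsch. In particular, $G_a(X)=1-1/\Cot(X)$ for all non-nuclear Fr\'echet spaces and all non-nuclear sequentially complete (DF)-spaces (Corollary \ref{FDF}). In Fr\'echet spaces the gap is attained (Proposition \ref{attained}). Bonet's proof uses the Maurey--Pisier theorem \cite{MP}, which concerns the identity of a Banach space and is false for operators, so that it cannot be applied to linking maps. We replace it by Theorem \ref{chain}, according to which, for $2\le q<r$, a product of sufficiently many $(q,1)$-summing operators has cotype $r$. The theorem of \cite{DGMP}, on the other hand, does not extend to Fr\'echet spaces. For any $1/2\le g\le t\le 1$ we construct in Theorem \ref{pairs} a Fr\'echet Schwartz space with $G_a(X)=g$ and $T(X)=t$, and Corollary \ref{range} lists all possible pairs. One of these spaces has cotype $2$ and embeds in no product of Banach spaces of finite cotype. Hence Theorem \ref{main} cannot be obtained by applying the known result to local Banach spaces. The formula for $T(X)$ does hold in Fr\'echet spaces with an unconditional basis (Proposition \ref{basis}).

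Throughout, $X\neq\{0\}$ is a complex, Hausdorff, sequentially complete locally convex space, $X'$ is its dual and $cs(X)$ is the set of its continuous seminorms. The local Banach space of $\alpha\in cs(X)$ is $X_\alpha$. A \textit{disc} is a closed, bounded, absolutely convex set $B\subset X$. Its span $X_B$ is a Banach space under the Minkowski functional $\|\cdot\|_B$, which we set equal to $+\infty$ outside $X_B$. Unexplained terminology is that of \cite{DJT}, \cite{MV} and \cite{Pietsch}.

For $D=\sum_n a_n n^{-s}$ with $a_n\in X$, let $\sigma_c(D)$, $\sigma_u(D)$ and $\sigma_a(D)$ be the infima of those $r$ for which $D$ converges pointwise, uniformly and absolutely on $[\re s>r]$, respectively. Put $\sigma_a^w(D):=\sup_{x'\in X'}\sigma_a(\sum_n x'(a_n)n^{-s})$. By \cite[Proposition 1.2 and Corollary 2.8]{Bonet},
\[
\sigma_c(D)\le\sigma_u(D)\le\sigma_a^w(D)\le\sigma_a(D)\le\sigma_c(D)+1 .
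\]
Taking suprema over the series whose abscissas are finite, we set
\[
G_a(X):=\sup_D\big(\sigma_a(D)-\sigma_a^w(D)\big),\qquad
T(X):=\sup_D\big(\sigma_a(D)-\sigma_u(D)\big).
\]
Thus $0\le G_a(X)\le T(X)\le1$.

We write $(\eps_i)$ for independent uniform random signs and $(g_i)$ for independent real standard Gaussian variables. Let $2\le q<\infty$. We say that $X$ has \textit{cotype $q$} if every sequence $(x_n)$ with $\sup_N\E\beta(\sum_{n\le N}\eps_nx_n)<\infty$ for all $\beta\in cs(X)$ satisfies $\sum_n\alpha(x_n)^q<\infty$ for all $\alpha\in cs(X)$. The infimum of these $q$ is $\Cot(X)\in[2,\infty]$. A Fr\'echet space has cotype $q$ if and only if for each $\alpha\in cs(X)$ there is $\beta\in cs(X)$ such that
\begin{equation}\label{cotype}
\Big(\sum_i\alpha(x_i)^q\Big)^{1/q}\le\E\beta\Big(\sum_i\eps_ix_i\Big)
\end{equation}
for all finite families. Sufficiency is clear. Conversely, let $(\beta_j)$ be an increasing fundamental sequence of seminorms. If no $\beta$ works for $\alpha$, then for each $j$ there is a finite family with $\sum_i\alpha(x_i)^q=1$ and $\E\beta_j(\sum_i\eps_ix_i)\le2^{-j}$, and the concatenation of these families violates the definition. In particular, by Kahane's inequality, our notion is the usual one for Banach spaces.

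The space $X$ has \textit{property (B)} if, for every set $\mathcal M$ of sequences such that $\sup_{(x_n)\in\mathcal M}\sum_n\alpha(x_n)<\infty$ for all $\alpha\in cs(X)$, there is a disc $B$ with $\sum_n\|x_n\|_B\le1$ for all $(x_n)\in\mathcal M$. It is \textit{dual nuclear} if each disc $B$ lies in a disc $B'$ for which the inclusion $X_B\to X_{B'}$ is nuclear. Fr\'echet spaces and (DF)-spaces have property (B), and they are dual nuclear exactly when they are nuclear \cite[Theorems 1.5.8 and 4.3.3]{Pietsch}.

\begin{lemma}\label{elementary}
Let $D=\sum_na_nn^{-s}$ be a Dirichlet series in $X$ and let $\sigma\in\R$.
\begin{itemize}
\item[(i)] If $\sigma>\sigma_a^w(D)$, the sums $\sum_{n\le N}t_na_nn^{-\sigma}$, $N\in\N$, $|t_n|\le1$, form a bounded set.
\item[(ii)] If $\sigma>\sigma_u(D)$, the sums $\sum_{n\le N}a_nn^{-\sigma-it}$, $N\in\N$, $t\in\R$, form a bounded set.
\item[(iii)] If $1\le q<\infty$ and $(\alpha(a_n)n^{-\sigma})_n\in\ell_q$ for all $\alpha\in cs(X)$, then $\sigma_a(D)\le\sigma+1-1/q$.
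\end{itemize}
\end{lemma}
\begin{proof}
The set in (i) is weakly bounded. The partial sums in (ii) are bounded functions of $t$ and form a uniform Cauchy sequence. Part (iii) is H\"older's inequality.
\end{proof}

Three standard probabilistic facts will be used. For the first and the third see \cite[Theorem 4.12 and Section 4.2]{LT}, and for the second \cite[Theorem 5.5 and Section 2.5]{BLM}.

\begin{proposition}\label{prob}
\begin{itemize}
\item[(i)] If $V\subset\R^n$ is bounded and $\phi_i:\R\to\R$ are $1$-Lipschitz with $\phi_i(0)=0$, then $\E\sup_{t\in V}|\sum_i\eps_i\phi_i(t_i)|\le2\,\E\sup_{t\in V}|\sum_i\eps_it_i|$.
\item[(ii)] If $F_1,\dots,F_M:\R^n\to\R$ are $L$-Lipschitz for the Euclidean norm and $g=(g_1,\dots,g_n)$, then $\E\max_lF_l(g)\le\max_l\E F_l(g)+L\sqrt{2\log M}$.
\item[(iii)] For a seminorm $\beta$ and vectors $x_1,\dots,x_n$, the average $R:=\E\beta(\sum_i\eps_ix_i)$ does not increase when terms are deleted, and $\sqrt{2/\pi}\,R\le\E\beta(\sum_ig_ix_i)\le\sqrt{2\log(2n)}\,R$.
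\end{itemize}
\end{proposition}

\section{Summing inequalities and cotype}

In this section all seminorms are defined on a fixed vector space $E$. For a finite family $(x_i)$ in $E$ put
\[
w_\beta((x_i)):=\max_{\eta_i=\pm1}\beta\Big(\sum_i\eta_ix_i\Big)=\sup_\varphi\sum_i|\varphi(x_i)|,
\]
where $\varphi$ runs through the real linear forms $E\to\R$ with $|\varphi|\le\beta$. Given $0<\theta\le1$, we say that a pair of seminorms $(\alpha,\beta)$ satisfies $(U_\theta)$, respectively $(\Gamma_\theta)$, if for all $n$ and all $x_1,\dots,x_n\in E$
\[
\sum_{i=1}^n\alpha(x_i)\le n^{1-\theta}w_\beta((x_i)),\qquad\text{respectively}\qquad
\sum_{i=1}^n\alpha(x_i)\le n^{1-\theta}\,\E\beta\Big(\sum_{i=1}^ng_ix_i\Big).
\]
Either condition implies $\alpha\le\beta$.

When $\alpha$ and $\beta$ are multiples of one norm, the relation between such inequalities and cotype is known from the work of Maurey and Pisier \cite{MP}, Talagrand \cite{Tal92} and Junge \cite{Junge}. Our tools, namely random blocks, Gaussian concentration and the removal of a part of small rank, are classical in this area. The point is to combine them so that the number of changes of seminorm does not depend on $n$. We begin with a weak estimate. Its proof is the random selection argument of Gin\'e and Zinn \cite{GZ}, in the way it is used by Talagrand \cite{Tal95}.

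\begin{lemma}\label{start}
If $(\alpha,\beta)$ satisfies $(U_\theta)$, then $(\alpha,8\beta)$ satisfies $(\Gamma_{\theta/2})$.
\end{lemma}
\begin{proof}
Fix $x_1,\dots,x_n$, put $\ell:=\E\beta(\sum_ig_ix_i)$, and let $V\subset\R^n$ consist of the vectors $(\varphi(x_i))_i$ with $|\varphi|\le\beta$. Let $\delta_i,\delta_i'$ be independent $\{0,1\}$-valued variables of mean $\delta:=n^{-1/2}$, independent of the signs, and let $S:=\{i \mid \delta_i=1\}$. By $(U_\theta)$,
\begin{equation}\label{select}
\sum_{i\in S}|S|^{\theta-1}\alpha(x_i)\le\sup_{t\in V}\sum_{i=1}^n\delta_i|t_i| .
\end{equation}
Conditionally on $i\in S$, the mean of $|S|$ is $1+(n-1)\delta\le2\sqrt n$. By Jensen's inequality, the expectation of the left side of \eqref{select} is at least
\[
\delta(2\sqrt n)^{\theta-1}\sum_i\alpha(x_i)\ge\tfrac12n^{\theta/2-1}\sum_i\alpha(x_i).
\]
For $t\in V$ we have $\delta\|t\|_1\le\|t\|_2=\sqrt{\pi/2}\,\E|\sum_ig_it_i|\le\sqrt{\pi/2}\,\ell$. Moreover, $(\delta_i-\delta_i')_i$ is distributed as $(\eps_i|\delta_i-\delta_i'|)_i$. Jensen's inequality and Proposition \ref{prob} (i), (iii) give
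\[
\E\sup_{t\in V}\sum_i(\delta_i-\delta)|t_i|\le\E\sup_{t\in V}\sum_i\eps_i|\delta_i-\delta_i'|\,|t_i|
\le2\,\E\beta\Big(\sum_i\eps_ix_i\Big)\le2\sqrt{\pi/2}\,\ell .
\]
So the expectation of the right side of \eqref{select} is at most $3\sqrt{\pi/2}\,\ell\le4\ell$.
\end{proof}

The next lemma improves the exponent.

\begin{lemma}\label{step}
Let $0<\rho<\theta<1/2$, $\kappa:=2\rho(1-2\theta)$ and $\rho':=\rho+\kappa(\theta-\rho)$. If $(\alpha_0,\alpha_1)$ and $(\alpha_2,\alpha_3)$ satisfy $(\Gamma_\rho)$ and $(\alpha_1,\alpha_2)$ satisfies $(U_\theta)$, then $(\alpha_0,8\alpha_3)$ satisfies $(\Gamma_{\rho'})$.
\end{lemma}
\begin{proof}
Note that $\alpha_0\le\alpha_1\le\alpha_2\le\alpha_3$, $0<\kappa<1$ and $\rho<\rho'<\theta$. Given $x_1,\dots,x_n$, define a real linear map $v:\R^n\to E$ by $ve_i=x_i$. By homogeneity it suffices to show that $\E\alpha_3(vg)\le1$ implies $\sum_i\alpha_0(x_i)\le8n^{1-\rho'}$. If $R$ is an orthogonal projection of $\R^n$, then $Rg$ is the average of the two standard Gaussian vectors $g$ and $(2R-I)g$. Therefore
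\begin{equation}\label{proj}
\E\alpha_3(vRg)\le1 .
\end{equation}
For projections of rank one this says that $\alpha_3(vy)\le\sqrt{\pi/2}\,\|y\|_2$ for all $y\in\R^n$.

Choose an orthonormal basis $f_1,\dots,f_n$ such that $f_j$ maximizes $\alpha_2(vy)$ among the unit vectors $y$ orthogonal to $f_1,\dots,f_{j-1}$. Let $m:=\lceil n^{1-2\theta}\rceil\le n$, let $P$ be the orthogonal projection onto the span of $f_1,\dots,f_{m-1}$, and put $Q:=I-P$. The numbers $\alpha_2(vf_j)$ are non-increasing, so $(\Gamma_\rho)$ and \eqref{proj} yield
\[
m\,\alpha_2(vf_m)\le\sum_{j\le m}\alpha_2(vf_j)\le m^{1-\rho}\,\E\alpha_3\Big(\sum_{j\le m}g_jvf_j\Big)\le m^{1-\rho}.
\]
By the choice of $f_m$,
\begin{equation}\label{lip}
\alpha_2(vQy)\le m^{-\rho}\|y\|_2\le n^{-\kappa/2}\|y\|_2,\qquad y\in\R^n.
\end{equation}
Since $\sum_i\|Pe_i\|_2^2=m-1\le n^{1-2\theta}$, we also have
\begin{equation}\label{lowrank}
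\sum_i\alpha_0(vPe_i)\le\sqrt{\pi/2}\sum_i\|Pe_i\|_2\le2n^{1-\theta}\le2n^{1-\rho'}.
\end{equation}

Let $k:=\lceil n^\kappa\rceil$, so that $n^\kappa\le k\le\min\{n,2n^\kappa\}$. Split $\{1,\dots,n\}$ into non-empty sets $I_1,\dots,I_k$ of at most $2n/k$ elements each, and put $y_j:=\sum_{i\in I_j}g_ivQe_i$. For $\eta\in\{-1,1\}^k$ let $\Delta_\eta$ be the isometry of $\R^n$ that multiplies the coordinates in $I_j$ by $\eta_j$. Then
\[
F_\eta(g):=\alpha_2\Big(\sum_j\eta_jy_j\Big)=\alpha_2(vQ\Delta_\eta g).
\]
This function has mean at most $1$ by \eqref{proj}, and it is $n^{-\kappa/2}$-Lipschitz by \eqref{lip}. Proposition \ref{prob} (ii) gives
\[
\E\,w_{\alpha_2}((y_j))=\E\max_\eta F_\eta(g)\le1+n^{-\kappa/2}\sqrt{2k\log2}\le3 .
\]
Apply $(\Gamma_\rho)$ inside each block, and then $(U_\theta)$ to $y_1,\dots,y_k$:
\[
\sum_i\alpha_0(vQe_i)\le\Big(\frac{2n}{k}\Big)^{1-\rho}\,\E\sum_{j=1}^k\alpha_1(y_j)
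\le3\Big(\frac{2n}{k}\Big)^{1-\rho}k^{1-\theta}\le6n^{1-\rho}k^{\rho-\theta}\le6n^{1-\rho'}.
\]
Adding \eqref{lowrank} finishes the proof.
\end{proof}

\begin{theorem}\label{chain}
Let $0<\theta<1/2$ and $1/\theta<r<\infty$. There are $h\in\N$ and $C>0$, depending only on $\theta$ and $r$, with the following property. If $\alpha_0,\dots,\alpha_h$ are seminorms on $E$ and each pair $(\alpha_{j-1},\alpha_j)$ satisfies $(U_\theta)$, then, for all finite families in $E$,
\[
\Big(\sum_i\alpha_0(x_i)^r\Big)^{1/r}\le C\,\E\alpha_h\Big(\sum_i\eps_ix_i\Big).
\]
\end{theorem}
\begin{proof}
Set $\rho_0:=\theta/2$, $h_0:=1$, $K_0:=8$, and
\[
\rho_{l+1}:=\rho_l+2\rho_l(1-2\theta)(\theta-\rho_l),\qquad h_{l+1}:=2h_l+1,\qquad K_{l+1}:=8K_l^2 .
\]
We claim that $(\alpha_0,K_l\alpha_{h_l})$ satisfies $(\Gamma_{\rho_l})$ for every chain $\alpha_0,\dots,\alpha_{h_l}$ as in the statement. For $l=0$ this is Lemma \ref{start}. To pass from $l$ to $l+1$, apply Lemma \ref{step} to the seminorms $\alpha_0$, $K_l\alpha_{h_l}$, $K_l\alpha_{h_l+1}$ and $K_l^2\alpha_{2h_l+1}$.

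Since $\rho_l\ge\theta/2$, we have $0<\theta-\rho_{l+1}\le(1-\theta(1-2\theta))(\theta-\rho_l)$. Hence $\rho_l\to\theta$. Fix $l$ with $\rho_l>1/r$ and put $h:=h_l$. Order a finite family so that $\alpha_0(x_1)\ge\alpha_0(x_2)\ge\cdots$. The claim for $x_1,\dots,x_j$ and Proposition \ref{prob} (iii) give
\[
\alpha_0(x_j)\le K_l\,j^{-\rho_l}\sqrt{2\log(2j)}\;\E\alpha_h\Big(\sum_i\eps_ix_i\Big).
\]
The sequence $(j^{-\rho_l}\sqrt{\log(2j)})_j$ belongs to $\ell_r$, and the result follows.
\end{proof}

\begin{corollary}\label{operators}
For $2\le q<r<\infty$ there is $h=h(q,r)$ such that every product $u_h\cdots u_1$ of $(q,1)$-summing operators between Banach spaces is an operator of Rademacher cotype $r$.
\end{corollary}
\begin{proof}
Choose $1/r<\theta<1/q$ and put $K:=2\max_j\pi_{q,1}(u_j)$. By H\"older's inequality, Theorem \ref{chain} applies to $\alpha_j(x):=K^j\|u_{h-j}\cdots u_1x\|$, $0\le j\le h$, where the empty product is the identity.
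\end{proof}

\begin{remark}
One factor is not enough. Wu \cite{Wu} constructs, for $n$ a power of $2$, operators $U_n$ with $\pi_{2,1}(U_n)=O((n\log n)^{1/4})$ and vectors $e_1,\dots,e_n$ with $\|U_ne_i\|=1$ and $\E\|\sum_i\eps_ie_i\|\le2$. So the $(2,1)$-summing norm of an operator does not control its cotype $r$ constant for any $r<4$.
\end{remark}

\section{Gap for absolute convergence}

The upper estimate is proved as for Banach spaces; compare \cite[Proposition 3.4]{Bonet}.

\begin{proposition}\label{upper}
$G_a(X)\le1-1/\Cot(X)$ for every $X$.
\end{proposition}
\begin{proof}
We may assume $\Cot(X)<\infty$. Let $X$ have cotype $q$ and let $\sigma>\sigma_a^w(D)$. By Lemma \ref{elementary} (i), $(\alpha(a_n)n^{-\sigma})_n\in\ell_q$ for each $\alpha\in cs(X)$. Lemma \ref{elementary} (iii) gives $\sigma_a(D)\le\sigma+1-1/q$.
\end{proof}

We write $w_B$ for $w_\beta$ when $\beta=\|\cdot\|_B$.

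\begin{lemma}\label{discs}
Let $0<\theta<1-G_a(X)$ and let $B$ be a disc in $X$.
\begin{itemize}
\item[(i)] For each $\alpha\in cs(X)$ there is $C>0$ such that $(\alpha,C\|\cdot\|_B)$ satisfies $(U_\theta)$ on $X_B$.
\item[(ii)] If $X$ has property (B), there is a disc $B'\supset B$ such that $(\|\cdot\|_{B'},\|\cdot\|_B)$ satisfies $(U_\theta)$ on $X_B$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Take $c>0$ with $\alpha\le c\|\cdot\|_B$. Suppose that for each $C$ there are $x_1,\dots,x_n\in X_B$ with $\sum_i\alpha(x_i)>Cn^{1-\theta}w_B((x_i))$. The left side is at most $cn\,w_B((x_i))$, so $n^\theta>C/c$. After normalization, we can therefore choose successively families $(x_{j,i})_{i\le n_j}$, $j\in\N$, with
\[
n_j\ge n_1+\dots+n_{j-1},\qquad w_B((x_{j,i})_i)=2^{-j},\qquad\sum_i\alpha(x_{j,i})\ge n_j^{1-\theta}.
\]
Let $(a_n)$ be their concatenation and $D:=\sum_na_nn^{-s}$. Separating real and imaginary parts, we get $\sum_n|x'(a_n)|\le2\sup_B|x'|$ for each $x'\in X'$. Hence $\sigma_a^w(D)\le0$. The $j$-th family occupies indices not exceeding $2n_j$, so it contributes at least $1/2$ to $\sum_n\alpha(a_n)n^{\theta-1}$. Thus $\sigma_a(D)\ge1-\theta>G_a(X)$, which is impossible.

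(ii) By (i), property (B) applies to the set of all sequences $n^{\theta-1}(x_1,\dots,x_n,0,0,\dots)$ with $n\in\N$, $x_i\in X_B$ and $w_B((x_i))\le1$. The resulting disc $B'$ gives $(U_\theta)$, and the case $n=1$ shows that $B\subset B'$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a sequentially complete locally convex space with property (B). If $X$ is dual nuclear, then $G_a(X)=0$ and $\Cot(X)=2$. Otherwise
\[
G_a(X)=1-\frac1{\Cot(X)} .
\]
\end{theorem}
\begin{proof}
We first prove that, in both cases,
\begin{equation}\label{formula}
\max\{G_a(X),1/2\}=1-1/\Cot(X).
\end{equation}
The inequality $\le$ follows from Proposition \ref{upper} and $\Cot(X)\ge2$. For the converse it is enough to show that $X$ has cotype $r$ whenever $0<1/r<\theta<\min\{1/2,1-G_a(X)\}$.

Let $(x_n)$ satisfy $\sup_N\E\beta(\sum_{n\le N}\eps_nx_n)<\infty$ for all $\beta\in cs(X)$. For each $N$, list the $2^N$ vectors $2^{-N}\sum_{n\le N}\eta_nx_n$, $\eta_n=\pm1$, as a finite sequence. Property (B), applied to the set of these sequences, provides a disc $B_0$ with
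\[
\E\Big\|\sum_{n\le N}\eps_nx_n\Big\|_{B_0}\le1,\qquad N\in\N.
\]
In particular, every $x_n$ lies in $X_{B_0}$. Let $h$ and $C$ be as in Theorem \ref{chain}. Starting from $B_0$, use Lemma \ref{discs} (ii) $h$ times to obtain discs $B_0\subset B_1\subset\dots\subset B_h$. Theorem \ref{chain}, with $E=X_{B_0}$ and $\alpha_j=\|\cdot\|_{B_{h-j}}$, gives $\sum_n\|x_n\|_{B_h}^r\le C^r$. As $B_h$ is bounded, $\sum_n\alpha(x_n)^r<\infty$ for all $\alpha\in cs(X)$. This proves \eqref{formula}.

Suppose that $X$ is dual nuclear and $\sigma>\sigma_a^w(D)$. By Lemma \ref{elementary} (i), $(a_nn^{-\sigma})_n$ is weakly absolutely summable in some $X_B$. Nuclear maps are absolutely summing, so this sequence is absolutely summable in some $X_{B'}$, hence in $X$. Therefore $G_a(X)=0$, and $\Cot(X)=2$ by \eqref{formula}.

It remains to see that $G_a(X)<1/2$ forces $X$ to be dual nuclear. Here we adapt the proof of \cite[Theorem 3.10]{Bonet}. Choose $1/2<1/q<\theta<1-G_a(X)$. Given a disc $B$, take $B'$ as in Lemma \ref{discs} (ii). If a finite family in $X_B$ is ordered so that $\|x_j\|_{B'}$ is non-increasing, then $\|x_j\|_{B'}\le j^{-\theta}w_B((x_i))$. Hence $X_B\to X_{B'}$ is $(q,1)$-summing. For $1<q<2$, a product of sufficiently many $(q,1)$-summing operators is nuclear \cite[Corollary 5.7]{KRT}. Iterating the passage from $B$ to $B'$, we conclude that $X$ is dual nuclear.
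\end{proof}

\begin{corollary}\label{FDF}
Let $X$ be a Fr\'echet space or a sequentially complete (DF)-space. Then $G_a(X)=0$ if $X$ is nuclear, and $G_a(X)=1-1/\Cot(X)$ if it is not. In particular, $G_a(X)<1$ if and only if $X$ has finite cotype.
\end{corollary}

The Banach space case of the next statement is in \cite{DPS}.

\begin{proposition}\label{attained}
If $X$ is a Fr\'echet space, the supremum that defines $G_a(X)$ is attained.
\end{proposition}
\begin{proof}
Put $\tau_k:=G_a(X)-1/k$. After a translation of the variable, there are series $D_k=\sum_na_n^kn^{-s}$ with $\sigma_a^w(D_k)<0$ and $\sigma_a(D_k)>\tau_k$. Pick $\alpha_k\in cs(X)$ with $\sum_n\alpha_k(a_n^k)n^{-\tau_k}=\infty$. Lemma \ref{elementary} (i), with a negative $\sigma$, shows that for fixed $k$ and $\beta\in cs(X)$ we have $w_\beta((a_n^k)_{n\in I})\to0$ as $\min I\to\infty$, where $I$ runs through the finite intervals of $\N$.

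Let $(\beta_j)$ be an increasing fundamental sequence of seminorms, and let $(k(j))_j$ take each value in $\N$ infinitely often. Choose pairwise disjoint finite intervals $I_j$ such that, with $k=k(j)$,
\[
w_{\beta_j}((a_n^k)_{n\in I_j})\le2^{-j},\qquad\sum_{n\in I_j}\alpha_k(a_n^k)n^{-\tau_k}\ge1 .
\]
Let $D$ have the coefficients $a_n^{k(j)}$ for $n\in I_j$, and $0$ elsewhere. The first inequalities give $\sigma_a^w(D)\le0$, and the second give $\sigma_a(D)\ge\tau_k$ for every $k$.
\end{proof}

\section{Bohr's strip in Fr\'echet spaces}

Let $\nu(n)$ be the multi-index of exponents in the prime factorization of $n$. As Bohr observed, Kronecker's theorem implies, for any seminorm $\alpha$,
\begin{equation}\label{kronecker}
\sup_{t\in\R}\alpha\Big(\sum_{n\le N}b_nn^{-it}\Big)=\sup_{z\in\T^N}\alpha\Big(\sum_{n\le N}b_nz^{\nu(n)}\Big).
\end{equation}

\begin{proposition}\label{nuclear}
$T(X)\ge1/2$ for every $X$, with equality if $X$ is nuclear.
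\end{proposition}
\begin{proof}
We have $T(X)\ge T(\C)=1/2$ by \cite{BH}. A nuclear space has a fundamental system of Hilbertian seminorms. For such a seminorm $\alpha$ and for $\sigma>\sigma_u(D)$, Lemma \ref{elementary} (ii), \eqref{kronecker} and Parseval's identity give $(\alpha(a_n)n^{-\sigma})_n\in\ell_2$. Now use Lemma \ref{elementary} (iii).
\end{proof}

Our examples are built from complex interpolation spaces $[Z_0,Z_1]_\vartheta$ of two norms on a finite dimensional space. For $\vartheta=0,1$ this symbol means $Z_\vartheta$. We need the estimate $\|y\|_\vartheta\le\|y\|_0^{1-\vartheta}\|y\|_1^\vartheta$, the interpolation of operator norms, the isometric identity $[Z_0,Z_1]_\vartheta'=[Z_0',Z_1']_\vartheta$, and the isometric interpolation of vector valued $L_p$-spaces; see \cite[Theorems 4.1.2, 4.5.1 and 5.1.2]{BL}. The following Hausdorff--Young argument goes back to Peetre \cite{Peetre}.

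\begin{lemma}\label{HY}
Let $2\le q<\infty$ and $Z=[Z_0,H]_{2/q}$, where $H$ is a finite dimensional Hilbert space. Then $(\sum_{n\le N}\|b_n\|_Z^q)^{1/q}\le\sup_t\|\sum_{n\le N}b_nn^{-it}\|_Z$ for all $b_1,\dots,b_N\in Z$.
\end{lemma}
\begin{proof}
The map $f\mapsto(\widehat f(\nu(n)))_{n\le N}$ is a contraction from $L_1(\T^N;Z_0)$ to $\ell_\infty^N(Z_0)$, and from $L_2(\T^N;H)$ to $\ell_2^N(H)$. So it is a contraction from $L_{q'}(\T^N;Z)$ to $\ell_q^N(Z)$, where $1/q+1/q'=1$. Apply it to $\sum_nb_nz^{\nu(n)}$ and use \eqref{kronecker}.
\end{proof}

For $m\in\N$, let $A_m$ be the set of products of $m$ distinct primes taken from the first $2^m$ primes, and let $N_m:=\max A_m$. Sets of this kind are familiar from the scalar theory \cite{KQ}. The $A_m$ are pairwise disjoint. Chebyshev's estimate gives $(2^m/m)^m\le|A_m|\le N_m\le(cm2^m)^m$ with an absolute constant $c$, whence
\begin{equation}\label{size}
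|A_m|=2^{m^2+o(m^2)},\qquad N_m=2^{m^2+o(m^2)}.
\end{equation}
Let $E_m$ be $\C^{A_m}$ with the norm $\|\xi\|:=\sup_t|\sum_n\xi_nn^{-it}|$. We identify its dual $E_m'$ with $\C^{A_m}$ by the bilinear pairing, and denote the unit vectors by $e_n$. For $2\le q\le\infty$ define
\[
Y_m:=[E_m',\ell_2(A_m)]_{2/q}.
\]
The essential feature of $Y_m$ is that its cotype $2$ constant is smaller than any positive power of $N_m$ for large $m$.

\begin{lemma}\label{blocks}
There is an absolute constant $C$ such that, for all $m$:
\begin{itemize}
\item[(i)] $\|e_n\|_{Y_m}\ge1$ for $n\in A_m$.
\item[(ii)] $\|\sum_{n\in A_m,\,n\le N}n^{-s}e_n\|_{Y_m}\le Cm^2|A_m|^{1/q}$ for $N\in\N$ and $\re s\ge0$.
\item[(iii)] $(\sum_i\|y_i\|_{Y_m}^2)^{1/2}\le C2^m\,\E\|\sum_i\eps_iy_i\|_{Y_m}$ for all finite families in $Y_m$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The vector $e_n$ has norm $1$ in $E_m$ and in $\ell_2(A_m)$. So it has norm at most $1$ in $Y_m'=[E_m,\ell_2(A_m)]_{2/q}$, and $\langle e_n,e_n\rangle=1$.

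(ii) We may assume $2\le N\le N_m$. By \cite[Lemma 1.1]{BCQ}, the $N$-th partial sum of a scalar Dirichlet polynomial $f$ is bounded on $[\re s\ge0]$ by an absolute multiple of $\log N\,\sup_t|f(it)|$. Hence the vector in (ii) has norm $O(\log N_m)=O(m^2)$ in $E_m'$. Its norm in $\ell_2(A_m)$ is at most $|A_m|^{1/2}$. Interpolation gives the assertion.

(iii) Put $d:=2^m$. For $\xi\in E_m$, the polynomial $P(z):=\sum_n\xi_nz^{\nu(n)}$ depends on $d$ variables, is affine in each of them, and satisfies $\sup_{\T^d}|P|=\|\xi\|$. Changing one variable at a time, we obtain
\[
|P(z)-P(z')|\le\|\xi\|\sum_{j=1}^d|z_j-z_j'|,\qquad z,z'\in\T^d.
\]
Each point of $\T$ is within $\pi/(7d)$ of a root of unity of order $7d$, and $\pi/7<1/2$. So $|P|\ge\|\xi\|/2$ at one of the $M:=(7d)^d$ points whose coordinates are such roots. Thus $E_m$ is $2$-isomorphic to a subspace of $\ell_\infty^M$. The latter space is $e$-isomorphic to $\ell_r^M$ with $r:=\log M\in[2,2d^2]$, whose type $2$ constant is $O(\sqrt r)$ by Khintchine's inequality. Consequently $E_m$ has type $2$ constant $O(d)$.

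The type $2$ constant of a space $F$ is the supremum over $k$ of the norms of the maps $\ell_2^k(F)\to L_2(\{-1,1\}^k;F)$, $(\xi_i)\mapsto\sum_i\eps_i\xi_i$. By interpolation it is $O(d)$ for $F=Y_m'$. It dominates the cotype $2$ constant of $Y_m$ \cite[Proposition 11.10]{DJT}, and Kahane's inequality gives (iii).
\end{proof}

\begin{theorem}\label{pairs}
For $2\le p\le q\le\infty$ there is a Fr\'echet Schwartz space $X_{p,q}$, of cotype $p$ if $p<\infty$, such that
\[
G_a(X_{p,q})=1-1/p\qquad\text{and}\qquad T(X_{p,q})=1-1/q .
\]
\end{theorem}
\begin{proof}
Let $Z_m:=Y_m\oplus_1\ell_p(A_m)$ and
\[
X=X_{p,q}:=\Big\{x=(x_m)\in\prod_{m\ge1}Z_m\ \Big|\ \|x\|_j:=\sum_m2^{jm}\|x_m\|_{Z_m}<\infty,\ j=0,1,2,\dots\Big\}.
\]
This is a Fr\'echet space. Its linking maps are compact, because each $Z_m$ is finite dimensional and $2^{-m}\to0$. So $X$ is a Schwartz space.

We start with the upper estimates, which are trivial when the corresponding exponent is infinite. Let $p<\infty$. By Lemma \ref{blocks} (iii) and the cotype $p$ of $\ell_p$, we have $(\sum_i\|y_i\|^p)^{1/p}\le C_p2^m\E\|\sum_i\eps_iy_i\|$ in $Z_m$. Minkowski's inequality gives, for finitely many $x^i\in X$,
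\[
\Big(\sum_i\|x^i\|_j^p\Big)^{1/p}\le\sum_m2^{jm}\Big(\sum_i\|x^i_m\|^p\Big)^{1/p}\le C_p\,\E\Big\|\sum_i\eps_ix^i\Big\|_{j+1}.
\]
Thus $X$ has cotype $p$, and $G_a(X)\le1-1/p$ by Proposition \ref{upper}.

Let $q<\infty$. Lemma \ref{HY} applies to $Y_m$ with exponent $q$, and to $\ell_p(A_m)=[\ell_\infty(A_m),\ell_2(A_m)]_{2/p}$ with exponent $p\le q$. Hence, for $b_n=(b_{n,m})_m\in X$,
\[
\Big(\sum_{n\le N}\|b_n\|_j^q\Big)^{1/q}\le2\sum_m2^{jm}\sup_t\Big\|\sum_{n\le N}b_{n,m}n^{-it}\Big\|_{Z_m}
\le2\sup_t\Big\|\sum_{n\le N}b_nn^{-it}\Big\|_{j+1}.
\]
In the last step we used $2^{jm}\|x_m\|\le2^{-m}\|x\|_{j+1}$. Lemma \ref{elementary} (ii), (iii) now yields $T(X)\le1-1/q$.

For the lower estimates, regard $Y_m$ and $\ell_p(A_m)$ as subspaces of $X$. Let $D=\sum_na_nn^{-s}$, where
\[
a_n:=2^{-m^{3/2}}|A_m|^{-1/q}e_n\in Y_m\quad\text{if }n\in A_m,
\]
and $a_n:=0$ if $n$ lies in no $A_m$. By Lemma \ref{blocks} (ii), for $N<N'$ and $\re s\ge0$,
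\[
\Big\|\sum_{N<n\le N'}a_nn^{-s}\Big\|_j\le2C\sum_{m:\,N_m>N}m^22^{jm-m^{3/2}}.
\]
The right side tends to $0$ as $N\to\infty$, so $\sigma_u(D)\le0$. For $0\le\sigma<1-1/q$, Lemma \ref{blocks} (i) and \eqref{size} give
\begin{equation}\label{diverge}
\sum_{n\in A_m}\|a_n\|_0\,n^{-\sigma}\ge2^{-m^{3/2}}|A_m|^{1-1/q}N_m^{-\sigma}=2^{(1-1/q-\sigma)m^2+o(m^2)}\longrightarrow\infty .
\end{equation}
Therefore $\sigma_a(D)\ge1-1/q$ and $T(X)\ge1-1/q$.

Finally, take instead $a_n:=2^{-m^{3/2}}|A_m|^{-1/p}e_n\in\ell_p(A_m)$ for $n\in A_m$. Then $\|\sum_{n\le N}t_na_n\|_j\le\sum_m2^{jm-m^{3/2}}$ whenever $|t_n|\le1$, so the new series has $\sigma_a^w\le0$. The computation \eqref{diverge}, with $p$ in place of $q$, shows that it has $\sigma_a\ge1-1/p$. Thus $G_a(X)\ge1-1/p$.
\end{proof}

\begin{corollary}\label{range}
The set of pairs $(G_a(X),T(X))$, where $X$ runs through the non-zero Fr\'echet spaces, is
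\[
\{(0,1/2)\}\cup\{(g,t) \mid 1/2\le g\le t\le1\}.
\]
\end{corollary}
\begin{proof}
Combine Corollary \ref{FDF}, Proposition \ref{nuclear} and Theorem \ref{pairs} with the inequalities $G_a(X)\le T(X)\le1$.
\end{proof}

\begin{remark}
The space $X=X_{2,\infty}$ has cotype $2$, but it is not isomorphic to a subspace of a product of Banach spaces of finite cotype. Otherwise $X_\beta$ would have finite cotype for some continuous seminorm $\beta\ge\|\cdot\|_0$. The series in \eqref{diverge} would then have a strip of width $1$ in $X_\beta$, whereas $T(X_\beta)=1-1/\Cot(X_\beta)<1$ by \cite{DGMP}.
\end{remark}

The spaces $X_{p,q}$ with $p<q$ have no unconditional basis, as the following result shows.

\begin{proposition}\label{basis}
If $X$ is a Fr\'echet space with an unconditional basis, then $T(X)=1-1/\Cot(X)$.
\end{proposition}
\begin{proof}
The lower estimate follows from \eqref{formula}, Proposition \ref{nuclear} and $G_a(X)\le T(X)$. For the upper one, let $X$ have cotype $q$ and let $q<r<\infty$. Identify vectors with their sequences of coordinates. The topology of $X$ has a fundamental system of solid seminorms, that is, seminorms which are monotone in the moduli of the coordinates. Take solid $\alpha$ and $\beta$ satisfying \eqref{cotype}.

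Let $b_1,\dots,b_N$ be supported on the first $K$ coordinates. Define, coordinatewise, $v:=(\sum_n|b_n|^2/\tau(n))^{1/2}$, where $\tau(n)$ is the number of divisors of $n$. Helson's inequality \cite{Helson} states that $v\le\int_{\T^N}|\sum_nb_nz^{\nu(n)}|\,dz$ in each coordinate. By solidity and \eqref{kronecker}, $\beta(v)\le\sup_t\beta(\sum_nb_nn^{-it})$.

By \eqref{cotype} and solidity, the multiplication map $J:\ell_\infty^K\to X_\alpha$, $\xi\mapsto\xi v$, satisfies $\pi_{q,1}(J)\le\beta(v)$. Maurey's theorem for operators on spaces of continuous functions \cite[Theorem 10.9]{DJT} gives $\pi_r(J)\le C_{q,r}\pi_{q,1}(J)$. We can write $\tau(n)^{-1/2}b_n=\xi_nv$ with $\sum_n|\xi_n|^2\le1$ in each coordinate, so that $(\xi_n)$ has weak $\ell_r$-norm at most $1$ in $\ell_\infty^K$. Therefore
\[
\Big(\sum_{n\le N}\tau(n)^{-r/2}\alpha(b_n)^r\Big)^{1/r}\le C_{q,r}\sup_t\beta\Big(\sum_{n\le N}b_nn^{-it}\Big).
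\]
By density this holds for all $b_1,\dots,b_N\in X$. Since $\tau(n)=O(n^\delta)$ for each $\delta>0$, Lemma \ref{elementary} (ii), (iii) gives $T(X)\le1-1/r$. Let $r$ tend to $\Cot(X)$.
\end{proof}

\begin{example}
\begin{itemize}
\item[(i)] Let $X=\lambda_p(A)$, $1\le p<\infty$, be a non-nuclear K\"othe echelon space with weights $v_1\le v_2\le\cdots$. Then $G_a(X)=T(X)=1-1/\max\{p,2\}$. Indeed, $X$ has cotype $\max\{p,2\}$. Suppose that it has cotype $q$ with $2\le q<p$. Testing \eqref{cotype} on multiples of the unit vectors, we find for each $j$ some $k$ with $v_j/v_k\in\ell_u$, where $1/u=1/q-1/p$ and $0/0=0$. This makes $X$ nuclear by the Grothendieck--Pietsch criterion \cite[Proposition 28.16]{MV}. So $\Cot(X)=\max\{p,2\}$, and Corollary \ref{FDF} and Proposition \ref{basis} apply. The value of $G_a(X)$ for non-Montel $X$ is in \cite[Example 3.11]{Bonet}.

\item[(ii)] Property (B) cannot be omitted from Theorem \ref{main}. For $1<p<2$, let $X$ be $\ell_1$ with the topology generated by $\sigma(\ell_1,c_0)$ and the norm $\|\cdot\|_p$. Its bounded sets are those of $\ell_1$. A Cauchy sequence converges both for $\sigma(\ell_1,c_0)$ and in $\ell_p$, to the same limit, so $X$ is sequentially complete. We claim that $G_a(X)=1/p-1/2$, which lies strictly between $0$ and $1/2$.

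The inclusion $\ell_1\to\ell_p$ is $(r,1)$-summing for $1/r=3/2-1/p$, by the theorem of Bennett \cite{Bennett} and Carl \cite{Carl}. Lemma \ref{elementary} (i), (iii) then gives $G_a(X)\le1-1/r=1/p-1/2$. Conversely, the rows $x_j$ of the matrix $(e^{2\pi ijk/n})_{j,k\le n}$ satisfy $\|x_j\|_p=n^{1/p}$ and, by orthogonality, $\|\sum_j\pm x_j\|_1\le n^{3/2}$. Lemma \ref{discs} (i) forces $\theta\le3/2-1/p$ whenever $0<\theta<1-G_a(X)$, and the claim follows. Together with Corollary \ref{range}, this shows that $G_a$ takes every value in $[0,1]$ on sequentially complete spaces.
\end{itemize}
\end{example}

\begin{thebibliography}{99}

\bibitem{BCQ} R. Balasubramanian, B. Calado, H. Queff\'elec, The Bohr inequality for ordinary Dirichlet series, Studia Math. 175 (2006), 285--304.

\bibitem{Bennett} G. Bennett, Inclusion mappings between $l^p$ spaces, J. Funct. Anal. 13 (1973), 20--27.

\bibitem{BL} J. Bergh, J. L\"ofstr\"om, Interpolation Spaces. An Introduction, Springer, 1976.

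\bibitem{BH} H.F. Bohnenblust, E. Hille, On the absolute convergence of Dirichlet series, Ann. of Math. 32 (1931), 600--622.

\bibitem{Bonet} J. Bonet, Abscissas of weak convergence of vector valued Dirichlet series, J. Funct. Anal. 269 (2015), 3914--3927; arXiv:1502.00418.

\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart, Concentration Inequalities, Oxford University Press, 2013.

\bibitem{CDMS} D. Carando, A. Defant, F. Marceca, I. Schoolmann, Vector-valued general Dirichlet series, Studia Math. 258 (2021), 269--316; arXiv:2001.09656.

\bibitem{CDS} D. Carando, A. Defant, P. Sevilla-Peris, Bohr's absolute convergence problem for $\mathcal H_p$-Dirichlet series in Banach spaces, Anal. PDE 7 (2014), 513--527; arXiv:1304.5377.

\bibitem{Carl} B. Carl, Absolut-$(p,1)$-summierende identische Operatoren von $l_u$ in $l_v$, Math. Nachr. 63 (1974), 353--360.

\bibitem{DGMP} A. Defant, D. Garc\'{\i}a, M. Maestre, D. P\'erez-Garc\'{\i}a, Bohr's strip for vector valued Dirichlet series, Math. Ann. 342 (2008), 533--555.

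\bibitem{DPS} A. Defant, A. P\'erez, P. Sevilla-Peris, A note on abscissas of Dirichlet series, RACSAM 113 (2019), 2639--2653; arXiv:1812.01398.

\bibitem{DJT} J. Diestel, H. Jarchow, A. Tonge, Absolutely Summing Operators, Cambridge University Press, 1995.

\bibitem{GZ} E. Gin\'e, J. Zinn, Some limit theorems for empirical processes, Ann. Probab. 12 (1984), 929--989.

\bibitem{Helson} H. Helson, Hankel forms and sums of random variables, Studia Math. 176 (2006), 85--92.

\bibitem{Junge} M. Junge, On cotype and summing properties in Banach spaces, Illinois J. Math. 46 (2002), 331--356.

\bibitem{KRT} H. K\"onig, J.R. Retherford, N. Tomczak-Jaegermann, On the eigenvalues of $(p,2)$-summing operators and constants associated with normed spaces, J. Funct. Anal. 37 (1980), 88--126.

\bibitem{KQ} S.V. Konyagin, H. Queff\'elec, The translation $\frac12$ in the theory of Dirichlet series, Real Anal. Exchange 27 (2001/02), 155--175.

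\bibitem{LT} M. Ledoux, M. Talagrand, Probability in Banach Spaces, Springer, 1991.

\bibitem{MP} B. Maurey, G. Pisier, S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach, Studia Math. 58 (1976), 45--90.

\bibitem{MV} R. Meise, D. Vogt, Introduction to Functional Analysis, Clarendon Press, 1997.

\bibitem{Peetre} J. Peetre, Sur la transformation de Fourier des fonctions \`a valeurs vectorielles, Rend. Sem. Mat. Univ. Padova 42 (1969), 15--26.

\bibitem{Pietsch} A. Pietsch, Nuclear Locally Convex Spaces, Springer, 1972.

\bibitem{Tal92} M. Talagrand, Cotype and $(q,1)$-summing norm in a Banach space, Invent. Math. 110 (1992), 545--556.

\bibitem{Tal95} M. Talagrand, Embedding of $\ell_k^\infty$ and a theorem of Alon and Milman, in: Geometric Aspects of Functional Analysis, Oper. Theory Adv. Appl. 77, Birkh\"auser, 1995, 289--293.

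\bibitem{Wu} X. Wu, A counterexample to Talagrand's operator cotype problem, arXiv:2609.19731 (2026).

\end{thebibliography}

\end{document}
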